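\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{mydef}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}

\title{\textbf{Sesquicommutation of finite convolution and differential
operators without self-adjointness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grabovsky and Hovsepyan classified the solutions of $\ol KL_1=L_2K$, where
$L_1,L_2$ are Sturm--Liouville operators and $K$ is a self-adjoint finite
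convolution operator with a smooth kernel that is analytic at the origin. We
obtain the classification for all $K$ of infinite rank with an integrable
kernel, assuming neither self-adjointness nor smoothness. There are exactly
five families. Three are hypergeometric deformations of the self-adjoint
examples, and two consist of kernels of Cauchy type.
\end{abstract}

\tableofcontents

\section{Introduction}

The spectral analysis of an operator
\begin{equation}\label{K}
(K\varphi)(x)=\int_{-1}^1k(x-y)\varphi(y)\,dy
\end{equation}
becomes much easier once its eigenfunctions or singular functions are known to
solve a differential equation. This is the mechanism behind the work of Slepian
and Pollak \cite{SP}, Widom \cite{Wid} and Katsevich \cite{Kat}. The real even
kernels for which $K$ commutes with a second order operator were found by
Morrison \cite{Mor}. Grabovsky and Hovsepyan \cite{GH1} showed that regular
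complex kernels give essentially nothing more, and in \cite{GH2} they proposed
the \emph{sesquicommutation} relation
\begin{equation}\label{C}
\ol KL_1=L_2K,\qquad L_1^T=L_1,\quad L_2^T=L_2. \tag{C}
\end{equation}
As they observed, it yields $L_1K^*K=\ol{K^*K}L_1$, and hence differential
equations for the singular functions of $K$.

This consequence does not require $K$ to be self-adjoint, but the classification
in \cite{GH2} does. It is shown there that if $K=K^*$ and $k$ is nontrivial,
smooth, and analytic at $0$, then $L_1=L_2$ and $k$ belongs to one of three
elementary families. The proof separates even and odd parts by means of the
symmetry $\ol{k(z)}=k(-z)$. We know of no classification without this symmetry.

Here we solve \eqref{C} for every $k\in L^1(-2,2)$ that is not an exponential
polynomial (Theorem~\ref{main}). Analyticity of $k$ becomes a conclusion. The
reduction to $L_1=L_2$ fails, and each family of \cite{GH2} turns out to be the
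self-adjoint part of a larger one, given by Gauss hypergeometric functions or
by a Mellin--Barnes integral. Two more families appear, in which the leading
coefficients of $L_1$ and $L_2$ need not even be proportional.

\begin{remark}
A simple example outside the scope of \cite{GH2} is
\[
k(z)=\sum_{n\ge0}\frac{z^n}{n!\,(n+1)!},\qquad
L_1=\tfrac{d}{dy}(y^2-1)\tfrac{d}{dy}+y,\qquad
L_2=\tfrac{d}{dy}(y^2-1)\tfrac{d}{dy}-y .
\]
The kernel of $L_2K-\ol KL_1$ is $(x+y)(zk''+2k'-k)$ with $z=x-y$, which is zero.
\end{remark}

Some members of our list have known relatives. Item 4 of Theorem~\ref{main} with
$\gamma=0$ is the truncated Hilbert transform with a gap, whose differential
operator is due to Katsevich \cite{Kat}. Principal value counterparts of items
4 and 5 occur in the commutation theorem of \cite{GH1}. The operators in item 1
are of Heun type, and hypergeometric kernels relating such operators go back to
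Lambe, Ward and Erd\'elyi (see \cite{EF}). Our main claim is that the list is
complete.

\section{Preliminaries}

Let $I=(-1,1)$, let $k\in L^1((-2,2),\CC)$, and let
\begin{equation}\label{L}
L_j\varphi=(b_j\varphi')'+c_j\varphi,\qquad b_j(\pm1)=0,\qquad j=1,2.
\end{equation}
The coefficients are complex, $b_j$ is absolutely continuous on $[-1,1]$, and
$c_j\in L^1(I)$. We require \eqref{C} only on $C_c^\infty(I)$. Writing $f=k$ and
$g=\ol k$, this means that
\begin{equation}\label{R}
\begin{split}
&b_2(y+z)f''(z)+b_2'(y+z)f'(z)+c_2(y+z)f(z)\\
&\hspace{8em}=b_1(y)g''(z)-b_1'(y)g'(z)+c_1(y)g(z)
\end{split}\tag{R}
\end{equation}
as distributions on $\{(y,z):y,\,y+z\in I\}$. The left side is understood as
$\p_z^2(b_2f)-\p_z(b_2'f)+c_2f$.

An \emph{exponential polynomial} is a finite linear combination of functions
$z^me^{\lambda z}$. For an open interval $J$, let $\MM(J)$ be the space of
distributions on $J$ modulo exponential polynomials. Every nonzero polynomial
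in the derivative $\p$ acts bijectively on $\MM(J)$. Hence $\MM(J)$ is a vector
space over the field $\CC(s)$, with $s$ acting as $\p$. For $R\in\CC(s)$ we have
on $\MM(J)$
\begin{equation}\label{rules}
e^{\nu z}R(\p)=R(\p-\nu)e^{\nu z},\qquad R(\p)\,z=z\,R(\p)+R'(\p).
\end{equation}

From \cite{GH2} we take the plan of showing that the coefficients are
exponential polynomials and then splitting \eqref{R} according to the
exponentials. We carry out the first step by linear algebra in $\MM(J)$. In the
second step we regard $f$ and $g$ as independent unknowns and continue them to
the complex plane. Any two exponentials produce a hypergeometric system with
equally spaced singular points, and a nontrivial solution cannot be regular at
four consecutive ones (Lemma~\ref{four}). This replaces the parity argument.
The linear algebra in that lemma is the kind used to describe hypergeometric
monodromy; see Levelt's theorem in \cite{BH}.

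\section{Main Results}

\begin{mydef}
The kernel $k$ is \emph{trivial} if it agrees almost everywhere with an
exponential polynomial.
\end{mydef}

This class is slightly wider than the one so named in \cite{GH2}, but it still
gives only operators of finite rank. We assume that both differential operators
are really of second order:
\begin{enumerate}
\item[(N)] Neither $b_1$ nor $b_2$ vanishes identically on a subinterval of $I$.
\end{enumerate}
Some such condition is needed. If $k=1$ on $[-\frac32,\frac32]$, $c_j=0$, and
$b_j$ is supported in $[-\frac12,\frac12]$, then both sides of \eqref{C} vanish,
whatever $k$ is elsewhere.

\begin{remark}\label{equiv}
The following operations preserve \eqref{C}.
\begin{enumerate}
\item[(i)] For $C,\lambda\in\CC\setminus\{0\}$ and $\beta\in\RR$, replace
$(k,L_1,L_2)$ by
\[
\bigl(Ce^{i\beta z}k,\ \ \lambda C\,e^{-i\beta y}L_1e^{-i\beta y},\ \
\lambda\ol C\,e^{-i\beta y}L_2e^{-i\beta y}\bigr).
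\]
\item[(ii)] If $k$ is real, add the same complex constant to $c_1$ and $c_2$.
\end{enumerate}
Triples connected by a sequence of these operations are called \emph{equivalent}.
\end{remark}

For $\gamma^2\in\RR$ put
\[
S(z)=\frac{\sinh\gamma z}{\gamma},\qquad
b(y)=S(y-1)S(y+1)=\frac{\cosh2\gamma y-\cosh2\gamma}{2\gamma^2},
\]
with $S(z)=z$ and $b(y)=y^2-1$ when $\gamma=0$. Also put
$\Gamma_q(s)=\Gamma(\frac{s+q}4)\Gamma(\frac{s-q}4)$. In items 1 and 2 below,
$\omega$ is the unique analytic solution of the stated equation with
$\omega(0)=0$ and $\omega'(0)=1$. It exists because $0$ is at worst a regular
singular point, with exponents $0$ and $1$.

\begin{thm}[Sesquicommutation]\label{main}
Let $K,L_1,L_2$ be given by \eqref{K} and \eqref{L}. Assume that
$k\in L^1(-2,2)$ is nontrivial and that {\rm(N)} holds. Then \eqref{C} holds if
and only if $(k,L_1,L_2)$ is equivalent to one of the following.
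\begin{enumerate}
\item For $\alpha,\eta,\gamma^2\in\RR$ with $\gamma^2>-\pi^2/4$,
\begin{gather*}
k=\frac\omega S,\qquad \omega''=\Bigl(\alpha+2\eta\frac{S'}S\Bigr)\omega,\\
b_1=b_2=b,\qquad c_1=(\gamma^2-\alpha)b+\eta b',\qquad
c_2=(\gamma^2-\alpha)b-\eta b'.
\end{gather*}

\item For $\gamma,\mu,\eta\in\RR$ with $\mu\eta\ne0$,
\begin{gather*}
k=e^{-\gamma z}(\omega'-i\mu\omega)+\eta\frac\omega S,\qquad
\omega''+\Bigl(\mu^2+2\eta\gamma\frac{e^{\gamma z}}S\Bigr)\omega=0,\\
b_1=b_2=b,\qquad
\begin{cases}
c_1=\frac\eta2b''+\bigl(i\mu-(1+\eta)\gamma\bigr)b'-(i\mu-\gamma)^2b,\\[2pt]
c_2=\frac\eta2b''+\bigl(i\mu+(1+\eta)\gamma\bigr)b'-(i\mu+\gamma)^2b.
\end{cases}
\end{gather*}

\item For $q_+,q_-\in\CC$ with $q_+\pm q_-\notin2+4\ZZ$ and
$\operatorname{Re}q_\pm\notin2\ZZ\setminus\{0\}$,
\begin{gather*}
k(z)=\frac1{2\pi i}\int
\Gamma_{q_+}(1+s)\,\Gamma_{\ol q_-}(3+s)\,\Gamma_{q_-}(1-s)\,
\Gamma_{\ol q_+}(3-s)\,e^{i\pi sz/4}\,ds,\\
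b_1=b_2=\cos\frac{\pi y}2,\qquad
\begin{cases}
c_1=\frac{\pi^2}{32}\bigl[(\ol q_+^{\,2}-1)e^{i\pi y/2}
+(\ol q_-^{\,2}-1)e^{-i\pi y/2}\bigr],\\[2pt]
c_2=\frac{\pi^2}{32}\bigl[(q_+^2-1)e^{i\pi y/2}+(q_-^2-1)e^{-i\pi y/2}\bigr].
\end{cases}
\end{gather*}
The contour is the upward imaginary axis, deformed in a bounded region so that
the poles of the first two factors are on its left and those of the next two
are on its right.

\item For $\eta,\gamma^2\in\RR$ such that $\eta^2\ne\gamma^2$ and
$\chi=S'+\eta S$ has no zero in $[-2,2]$,
\begin{gather*}
k=\frac1\chi,\qquad c_j=\frac16b_j''+\frac{\gamma^2}3b_j,\\
b_1(y)=b(y)\chi(1-y)\chi(-1-y),\qquad b_2(y)=b(y)\chi(y-1)\chi(y+1).
\end{gather*}

\item For $\alpha,z_*\in\RR$ with $\alpha\ne0$ and $|z_*|>2$,
\begin{gather*}
k(z)=\frac1{z-z_*}+i\alpha,\qquad
c_j=\frac{b_j'''}{12i\alpha}+\frac1{\alpha^2},\\
b_1(y)=(y^2-1)\bigl((y+z_*)^2-1\bigr),\qquad
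b_2(y)=(y^2-1)\bigl((y-z_*)^2-1\bigr).
\end{gather*}
\end{enumerate}
\end{thm}

\begin{remark}
The kernels in items 3--5 are always nontrivial. In items 1 and 2 with
$\gamma\ne0$, the equation for $\omega$ reads
$e^{\gamma z}(\omega''-\kappa_+^2\omega)=e^{-\gamma z}(\omega''-\kappa_-^2\omega)$.
Here $\kappa_\pm^2=\alpha\pm2\eta\gamma$ in item 1, while
$\kappa_+^2=-\mu^2-4\eta\gamma^2$ and $\kappa_-^2=-\mu^2$ in item 2. Thus, near $0$,
\[
\omega=S(z)\,e^{(\gamma+\kappa_-)z}\,
{}_2F_1\Bigl(1+\frac{\kappa_-+\kappa_+}{2\gamma},
1+\frac{\kappa_--\kappa_+}{2\gamma};2;1-e^{2\gamma z}\Bigr).
\]
If $k$ is trivial, then $\omega$ is an exponential polynomial. Its extreme
exponents in a coset of $2\gamma\ZZ$ must be $\pm\kappa_+$ and $\pm\kappa_-$.
So $k$ is nontrivial whenever $\kappa_+\pm\kappa_-\notin2\gamma\ZZ$.
\end{remark}

\begin{corollary}\label{sa}
If in addition $K=K^*$, then the triple is equivalent to item 1 with $\eta=0$,
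item 2 with $\gamma=0$, or item 3 with $q_\pm^2\in\RR$.
\end{corollary}

These are the three families of \cite{GH2}, and in each of them $L_1=L_2$. Note
that the first one includes imaginary $\gamma$. The corresponding kernels appear
in \cite{GH1}, although $\gamma$ is declared real in the arXiv statement of the
theorem in \cite{GH2}. The next corollary is proved in \cite{GH2} for
one-dimensional eigenspaces.

\begin{corollary}\label{svd}
For each triple in Theorem~\ref{main}, every eigenspace of $K^*K$ with nonzero
eigenvalue has an orthonormal basis of solutions of equations
$L_1\varphi=\sigma\ol\varphi$ with $\sigma\ge0$. In items 1 and 4, $K^*K$
commutes with $L_1$ on $C^\infty[-1,1]$.
\end{corollary}

In Sections~\ref{coef}--\ref{multi} we assume \eqref{C}, (N), and that $k$ is
nontrivial. The converse part of the theorem is checked as each family is found.

\section{Relations for coefficients}\label{coef}

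Fix $z_0\in(-2,2)$ and let $J_{z_0}=I\cap(I-z_0)$. Integrating \eqref{R} in $y$
against $\varphi\in C_c^\infty(J_{z_0})$ gives, for $z$ near $z_0$,
\begin{equation}\label{tested}
(Bf')'+Df=\Bigl(\int b_1\varphi\Bigr)g''-\Bigl(\int b_1'\varphi\Bigr)g'
+\Bigl(\int c_1\varphi\Bigr)g .
\end{equation}
The functions $B(z)=\int b_2(y+z)\varphi(y)\,dy$ and
$D(z)=\int c_2(y+z)\varphi(y)\,dy$ are smooth.

If $b_1$ and $b_2(\cdot+z_0)$ are linearly independent on $J_{z_0}$, two choices
of $\varphi$ give a system that can be solved for $f''$ and $g''$ near $z_0$.
Otherwise $b_2(\cdot+z_0)=\theta b_1$ there, with $\theta\ne0$ by (N). The
function $b_1$ vanishes at an endpoint of $J_{z_0}$ but not identically, so $b_1$
and $b_1'$ are linearly independent. Choose $\varphi_0,\varphi_1$ dual to them,
rename $\theta f$ as $f$, and move $z_0$ to $0$. We get
\begin{equation}\label{local}
\begin{gathered}
(B_0f')'+D_0f=g''+e_0g,\qquad (B_1f')'+D_1f=-g'+e_1g,\\
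B_0(0)=1,\qquad B_1(0)=0,\qquad B_1'(0)=1,
\end{gathered}
\end{equation}
with constants $e_0,e_1$.

\begin{lemma}\label{loc}
A solution of \eqref{local} that is integrable near $0$ is smooth near $0$.
Suppose the coefficients are holomorphic at $0$. Then the solutions holomorphic
at $0$ form a space of dimension three, and every solution integrable on a
one-sided or two-sided neighborhood of $0$ agrees with one of them near $0$.
\end{lemma}

\begin{proof}
Put $Y=(g-B_0f,\ g'-B_0f',\ g+B_1f')$. With $g=Y_1+B_0f$, the system is
equivalent to
\begin{gather*}
Y_1'=Y_2-B_0'f,\qquad Y_2'=D_0f-e_0g,\qquad Y_3'=e_1g-D_1f,\\
B_1f'=Y_3-Y_1-B_0f.
\end{gather*}
Since $zB_0/B_1=1+O(z)$, this has the form
\begin{equation}\label{fuchs}
Y'=AY+af,\qquad (zf)'=h\cdot Y+h_0\,zf,
\end{equation}
with smooth (respectively holomorphic) coefficients. If $f,g$ are integrable,
then $Y$ and $zf$ are absolutely continuous up to $0$. Moreover $zf$ vanishes
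at $0$, since otherwise $f$ would not be integrable. Therefore
\[
Y(z)=Y(0)+\int_0^z(AY+af)\,d\zeta,\qquad
f(z)=\frac1z\int_0^z(h\cdot Y+h_0\,\zeta f)\,d\zeta .
\]
In particular $f$ is continuous. If $Y,f\in C^m$, then $Y,zf\in C^{m+1}$ by
\eqref{fuchs}, and so $f\in C^{m+1}$ by the last formula. This proves smoothness.

On $|z|\le\delta$ use the norm $\sup|Y|+\sqrt\delta\sup|f|$. For fixed $Y(0)$,
the right sides above define a map with Lipschitz constant $O(\sqrt\delta)$.
This holds both for continuous functions on an interval and, when the
coefficients are holomorphic, for bounded holomorphic functions on a disc. So
each $Y(0)\in\CC^3$ gives exactly one solution in each class, and the two
solutions agree.
\end{proof}

\begin{prop}\label{exp}
The coefficients $b_j,c_j$ are exponential polynomials, $k$ is analytic on
$[-2,2]$, and \eqref{R} holds for all $y\in\RR$ and $z\in[-2,2]$.
\end{prop}

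\begin{proof}
By the discussion above, $k$ is smooth on $(-2,2)$. Let $W_m$ be the Wronskian of
$k,\dots,k^{(m-1)}$. We claim that $W_3\not\equiv0$. If not, take the least
$m\ge1$ with $W_{m+1}\equiv0$. On a component of $\{W_m\ne0\}$ the function $k$
solves a constant coefficient equation of order $m$. By Abel's formula, $W_m$ is
a nonzero multiple of an exponential there. So the component is all of
$(-2,2)$, and $k$ is trivial.

Let $W_3(z_1)\ne0$, and let $J$ be an open interval with closure in $J_{z_1}$.
Take a $\CC(s)$-linear functional on $\MM(J)$, and denote by
$\hat b_1,\hat c_1,\hat b_2,\hat c_2$ its values at
$b_1,c_1,b_2(\cdot+z_1),c_2(\cdot+z_1)$. After rescaling the functional, these
are polynomials in $s$. Apply it to every $z$-derivative of \eqref{R} at $z_1$.
The resulting identities say that $e^{st}\Phi=\Psi$ as formal power series in
$t=z-z_1$, where
\[
\Phi=\hat b_2(f''+sf')+\hat c_2f,\qquad \Psi=\hat b_1(g''-sg')+\hat c_1g,
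\]
and $f,g$ are replaced by their Taylor series. Both $\Phi$ and $\Psi$ are
polynomials in $s$ over $\CC[[t]]$. Differentiating enough times in $s$ gives
$(\p_s+t)^m\Phi=0$. The highest power of $s$ shows that $\Phi=0$, and then
$\Psi=0$. Since $W_3(z_1)\ne0$, all four values $\hat b_j,\hat c_j$ vanish. The
functional and $J$ were arbitrary. Hence $b_1,c_1$ are exponential polynomials
on $J_{z_1}$, and $b_2,c_2$ are exponential polynomials on $J_{z_1}+z_1$.

Let $z_0$ be a point of least modulus in the closure of $\{W_3\ne0\}$. Letting
$z_1\to z_0$, we get the same conclusion for $z_0$. So the coefficients of
\eqref{tested} are analytic at $z_0$, and by Lemma~\ref{loc} (or the nonsingular
alternative) so is $k$. If $z_0\ne0$, then $W_3$ vanishes on one side of $z_0$,
hence near $z_0$, a contradiction. Thus $z_0=0$ and $J_{z_0}=I$.

Now \eqref{R} extends to all $y$ by analyticity. We may therefore use any
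$\varphi\in C_c^\infty(\RR)$ in \eqref{tested}. The same alternative shows that
$k$ is analytic at every point of $[-2,2]$, the one-sided statement being used
at $\pm2$.
\end{proof}

\section{Reduction of the general case}\label{red}

Call $\nu$ a \emph{mode} if $e^{2\nu y}$ occurs in one of the four coefficients.
Let $n=n(\nu)$ be the highest degree of a polynomial multiplying it. We have the
operator identity
\begin{equation}\label{modeop}
e^{\nu y}(\p^2-u)e^{\nu y}=\p\,e^{2\nu y}\,\p+(\nu^2-u)e^{2\nu y}.
\end{equation}
It shows that the parts of $L_1$ and $L_2$ belonging to $\nu$ are the
coefficients of $\e^n$ in
\[
e^{(\nu+\e)y}P_\e(\p)e^{(\nu+\e)y}\qquad\text{and}\qquad
e^{(\nu+\e)y}Q_\e(\p)e^{(\nu+\e)y}.
\]
Here $P_\e(s),Q_\e(s)$ are even polynomials of degree at most two in $s$,
depending polynomially on $\e$, and $(P_0,Q_0)\ne(0,0)$. The functions
$y^me^{2\nu y}$ are linearly independent, so \eqref{R} is equivalent to
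\begin{equation}\label{modeeq}
Q_\e(\p)\bigl[e^{(\nu+\e)z}f\bigr]=P_\e(\p)\bigl[e^{-(\nu+\e)z}g\bigr]
\pmod{\e^{n+1}}
\end{equation}
for every mode. Indeed, the contribution of $\nu$ to each side of \eqref{R} is
the coefficient of $\e^n$ in $e^{(\nu+\e)(2y+z)}$ times the same side of
\eqref{modeeq}.

Since $f$ and $g$ are nonzero in $\MM=\MM((-2,2))$, both $P_0$ and $Q_0$ are
nonzero. Thus
\begin{equation}\label{Rnu}
e^{\nu z}f=R_\nu(\p)[e^{-\nu z}g]\quad\text{in }\MM,\qquad R_\nu=P_0/Q_0 .
\end{equation}
This equation determines $R_\nu$ uniquely. Likewise \eqref{modeeq} determines
$P_\e/Q_\e$ modulo $\e^{n+1}$. The complex conjugate of \eqref{modeeq} is an
equation of the same kind, with $(\nu,P_\e,Q_\e)$ replaced by
$(-\ol\nu,\ol Q_{-\e},\ol P_{-\e})$, where the bar conjugates coefficients.

Let $\Lambda$ consist of all modes $\nu$ and their reflections $-\ol\nu$. Let
$d(\nu)\in\{-2,0,2\}$ be the order of growth of $R_\nu$ at infinity. For
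$\nu\in\Lambda$ we have
\begin{equation}\label{conj}
R_{-\ol\nu}=1/\ol R_\nu,\qquad d(-\ol\nu)=-d(\nu).
\end{equation}

\subsection{Four consecutive singular points}

If $d(\nu)=0$, then \eqref{modeeq} at $\e=0$ gives an equation
\begin{equation}\label{E}
(\p^2-v_\nu)[e^{\nu z}f]=C_\nu(\p^2-u_\nu)[e^{-\nu z}g],\qquad C_\nu\ne0 .
\end{equation}
(If $P_0,Q_0$ are constants, apply $\p^2$ first.) Consider two equations of this
form, with indices $\nu\ne\nu'$, as a system for an arbitrary pair $X=(f,g)$.
It can be solved for $f'',g''$ except where
$C_\nu e^{-2\nu z}=C_{\nu'}e^{-2\nu'z}$, that is, at the points
\[
z_m=z_0+m\tau,\qquad \tau=\frac{\pi i}{\nu'-\nu},\qquad m\in\ZZ .
\]
Let $\Pi$ be an open half-plane bounded by the line through these points, and
let $V$ be the four-dimensional space of solutions in $\Pi$. Call $X\in V$
\emph{regular} at $z_m$ if it extends holomorphically to $z_m$, and
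\emph{trivial} if both components are exponential polynomials. The map
\[
TX(z)=\bigl(e^{\nu\tau}f(z+\tau),\ e^{-\nu\tau}g(z+\tau)\bigr)
\]
is an automorphism of $V$.

To view $(k,\ol k)$ as an element of $V$, we take a convex complex neighborhood
of $[-2,2]$ on which both components are holomorphic, and choose $\Pi$ to meet
it. This element is regular at every $z_m\in[-2,2]$.

\begin{lemma}\label{four}
{\rm(a)} If $X\in V$ is regular at four consecutive points $z_m$, it is trivial.

{\rm(b)} Let $X\in V$ be nontrivial and regular at three consecutive points.
Then every element of $V$ regular at these points is a multiple of $X$. In
particular, $V$ has no nonzero trivial element. Moreover, $X,TX,T^2X,T^3X$ is a
basis of $V$.
\end{lemma}

\begin{proof}
The system is \eqref{R} for $b_1=C_\nu e^{2\nu y}+C_{\nu'}e^{2\nu'y}$,
$b_2=e^{2\nu y}+e^{2\nu'y}$ and suitable $c_j$. Near $z_0$ it is therefore
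equivalent to a system \eqref{local}. By Lemma~\ref{loc}, the solutions regular
at $z_0$ form the kernel of a linear functional $\ell$ on $V$. So $X$ is regular
at $z_m$ exactly when $\ell(T^mX)=0$.

(a) By the Cayley--Hamilton theorem, the two-sided sequence $\ell(T^mX)$
satisfies a recurrence of order four with nonzero extreme coefficients. Four
consecutive zeros force it to vanish, so $X$ is entire.

Write the system for $(e^{\nu z}f,e^{-\nu z}g)$ and solve it for the second
derivatives. Each coefficient is a ratio of two affine functions of
$e^{2(\nu'-\nu)z}$, and both terms of the denominator are nonzero. So the
coefficients are bounded at distance at least $1$ from $\p\Pi$, and all
solutions grow at most exponentially there. The entire solutions form a
$T$-invariant subspace. If $\mathbf f$ is the row of first components of a basis
of it, then $\mathbf f(z+\tau)=\mathbf f(z)e^{\tau M}$ for a constant matrix $M$.
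Thus $\mathbf f(z)e^{-zM}$ is entire, periodic and of exponential type, hence a
trigonometric polynomial. The second components are treated in the same way.

(b) By (a), the sequence $\ell(T^mX)$ is nonzero. It has three consecutive
zeros, so it satisfies no nonzero constant coefficient recurrence of order at
most three. Hence $\ell,\ell T,\ell T^2,\ell T^3$ are linearly independent, and
so are $X,TX,T^2X,T^3X$. In particular, three consecutive functionals $\ell T^m$
have a one-dimensional common kernel.
\end{proof}

\subsection{Orders and multiplicities}

\begin{lemma}\label{orders}
We have $d(\nu)=0$ for all $\nu\in\Lambda$. If a mode $\nu$ has $n\ge1$, then
$\Lambda=\{\nu\}$ and $\deg P_0=\deg Q_0=2$.
\end{lemma}

\begin{proof}
For $\mu,\nu\in\Lambda$, compute $e^{2(\mu+\nu)z}f$ in two ways from \eqref{Rnu}
and \eqref{rules}. This gives, in $\MM$,
\begin{equation}\label{sigma}
e^{2\mu z}g=\sigma_{\mu\nu}(\p)[e^{2\nu z}g],\qquad
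\sigma_{\mu\nu}(s)=\frac{R_\mu(s-\mu-2\nu)}{R_\nu(s-\nu-2\mu)} .
\end{equation}

\noindent$\bullet$ Suppose all modes have $n=0$. For distinct
$\nu_1,\nu_2,\nu_3\in\Lambda$ we get
$\sigma_{\nu_1\nu_3}\sigma_{\nu_3\nu_2}\sigma_{\nu_2\nu_1}=1$. The coefficient of
$1/s$ at infinity gives $\sum_jd(\nu_j)(\nu_{j+1}-\nu_{j-1})=0$, with indices
modulo $3$. So $d$ is the restriction of a complex affine function to $\Lambda$.

If $d\not\equiv0$, then by \eqref{conj} there is $\nu$ with $d(\nu)=2$ and
$d(-\ol\nu)=-2$. The only other possible element of $\Lambda$ is then the
midpoint $i\operatorname{Im}\nu$. A mode occurring in $b_1$ has $d\ge0$, so
$b_1=e^{2iy\operatorname{Im}\nu}(A+Be^{2y\operatorname{Re}\nu})$. Such a nonzero
function cannot vanish at both $\pm1$. Hence $d\equiv0$.

\medskip
\noindent$\bullet$ Suppose $n=n(\nu)\ge1$. Put $R=P_\e/Q_\e$ and
$G=e^{-(\nu+\e)z}g$. Differentiate the identity $e^{(\nu+\e)z}f=R(\p)G$ in $\e$,
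and compare with the result of multiplying it by $z$. By \eqref{rules},
\begin{equation}\label{rho}
zG=\rho(\p)G\pmod{\e^n},\qquad \rho=\tfrac12(\p_\e+\p_s)\log R .
\end{equation}
The same comparison applied to \eqref{rho} gives $\p_\e\rho=\p_s\rho$ modulo
$\e^{n-1}$, that is,
\begin{equation}\label{wave}
(\p_\e^2-\p_s^2)\log R=0\pmod{\e^{n-1}}.
\end{equation}

Let $\rho_0=\rho|_{\e=0}$, and suppose that $\Lambda$ contains some $\mu\ne\nu$.
Computing $ze^{2\mu z}g$ in two ways from \eqref{sigma} and \eqref{rho}, we find
\[
\sigma_{\mu\nu}'(s)/\sigma_{\mu\nu}(s)=\rho_0(s-3\nu)-\rho_0(s-\nu-2\mu).
\]
The left side is $(d(\mu)-d(\nu))/s+O(s^{-2})$. It follows that $\rho_0$ is
bounded at infinity. The right side is then $O(s^{-2})$, so $d(\mu)=d(\nu)$.
Thus $d$ is constant on $\Lambda$, whether or not such $\mu$ exists, and
$d\equiv0$ by \eqref{conj}.

Assume that $P_0,Q_0$ are constants, and write
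\[
P_\e/P_0=1+\e(As^2+A')+\cdots,\qquad Q_\e/Q_0=1+\e(Bs^2+B')+\cdots .
\]
If $A=B$, the first two coefficients of \eqref{modeeq} give $(2z+B'-A')g=0$,
which is absurd. So $A\ne B$. Then $\rho_0$ is unbounded, and hence
$\Lambda=\{\nu\}$. Now $e^{-2\nu y}b_1$ is a nonzero polynomial of degree at most
$n-1$ with two zeros, so $n\ge3$. For $m\ge1$, the coefficient of $\e^m$ in
$\log R$ is a polynomial of degree at most $2m$, in which $s^{2m}$ has the
coefficient $\pm(A^m-B^m)/m$. Therefore \eqref{wave} gives $A^2=B^2$ and
$A^3=B^3$, contradicting $A\ne B$.

Thus $\deg P_0=\deg Q_0=2$. In the two equations given by $\e^0$ and $\e^1$ in
\eqref{modeeq}, the determinant of the coefficients of $f'',g''$ is then a
polynomial of degree exactly one in $z$. So these equations have a single
singular point. If $\Lambda$ had another element $\mu$, then $(f,g)$ would be
regular at all but at most one of the points $z_m$ of the pair $\nu,\mu$. This
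contradicts Lemma~\ref{four}(a).
\end{proof}

\section{A single mode with multiplicity}\label{single}

In this section some mode has $n\ge1$. We obtain items 1, 2 and 4 with
$\gamma=0$, and item 5.

By Lemma~\ref{orders} the mode is imaginary, and by Remark~\ref{equiv} we may
take it to be $0$. Then $b_1,b_2$ are polynomials of degree $n$, so $n\ge2$.
Write $P_\e=A(\e)(s^2-u(\e))$ and $Q_\e=B(\e)(s^2-v(\e))$, with $u=\sum u_j\e^j$
and $v=\sum v_j\e^j$. Letting $s\to\infty$ in \eqref{wave} gives
$A/B=Ce^{2\e z_*}$ modulo $\e^{n+1}$, for some constants $C,z_*$. Comparison with
the conjugate of \eqref{modeeq} gives $|C|=1$ and $z_*\in\RR$. Multiplying $k$ by
a constant, we make $C=1$. By \eqref{modeop},
\begin{equation}\label{cj}
b_1(y)=b_2(y+z_*),\qquad c_1=\tfrac14b_1''-u(\p/2)b_1,\qquad
c_2=\tfrac14b_2''-v(\p/2)b_2 .
\end{equation}
In the variable $t=z-z_*$, equation \eqref{modeeq} becomes
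\begin{equation}\label{conf}
(e^{\e t}f-e^{-\e t}g)''=v(\e)e^{\e t}f-u(\e)e^{-\e t}g\pmod{\e^{n+1}}.
\end{equation}
Conversely, \eqref{cj} and \eqref{conf} imply \eqref{R} for any polynomial $b_2$
of degree $n$.

Put $w=f-g$ and $H=t(f+g)$. The successive coefficients of \eqref{conf}, each
simplified by means of the earlier ones, are
\begin{align}
w''&=v_0f-u_0g,\label{e0}\\
H''&=t(v_0f+u_0g)+v_1f-u_1g,\label{e1}\\
2tw'+w&=t(v_1f+u_1g)+v_2f-u_2g,\label{e2}\\
2tH'+H&=t^2(v_1f-u_1g)+3t(v_2f+u_2g)+3(v_3f-u_3g).\label{e3}
\end{align}
The last one is present only if $n\ge3$. With dots denoting $\e$-derivatives,
\eqref{wave} reads
\begin{equation}\label{wave2}
\frac{2-\ddot u}{s^2-u}+\frac{4u-\dot u^2}{(s^2-u)^2}
=\frac{2-\ddot v}{s^2-v}+\frac{4v-\dot v^2}{(s^2-v)^2}\pmod{\e^{n-1}}.
\end{equation}
The coefficient of $s^{-2}$ shows that $u_j=v_j$ for $2\le j\le n$. Note also that
if $n=2$, then both $b_j$ are multiples of $y^2-1$, so $z_*=0$ and $H(0)=0$.

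Suppose $u_0\ne v_0$. Then both sides of \eqref{wave2} vanish at $\e=0$. So
$u=(p-\e)^2$ and $v=(q+\e)^2$ modulo $\e^3$, for some $p,q$. The pairs
$(e^{qt},0)$ and $(0,e^{pt})$ then solve \eqref{e0}--\eqref{e2}. On the other
hand, \eqref{e0} expresses $f,g$ through $w,w''$, and \eqref{e2} becomes a nonzero
equation of order at most two for $w$. Hence these two pairs span all solutions
on a suitable subinterval, and $k$ is trivial.

Thus $u_0=v_0$ and $w''=u_0w$. By \eqref{wave2}, $u_1=\pm v_1$.

\subsection{The case $u_1=v_1\ne0$}

Write $u_1=2p$ and $u_2=1-2\eta$. Equations \eqref{e1} and \eqref{e2} become
\[
H''-u_0H=2pw,\qquad pH=tw'+\eta w .
\]
Since $k$ is nontrivial, $w\ne0$ and $\eta\ne0$. Substituting the second equation
into the first gives $u_0=p^2$. If $n\ge3$, then \eqref{e3} reduces to
$8\eta tw'=\text{const}\cdot w$, which is incompatible with $w''=p^2w$. So $n=2$,
and $H(0)=0$ gives $w=2A\sinh pz$ for a constant $A$. Hence
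\[
f=A\Bigl(e^{pz}+\eta\frac{\sinh pz}{pz}\Bigr),\qquad
g=A\Bigl(e^{-pz}+\eta\frac{\sinh pz}{pz}\Bigr).
\]
These functions do satisfy \eqref{e0}--\eqref{e2}. The condition $g=\ol f$ means
that $A,\eta$ are real and $p=-i\mu$ with $\mu$ real. By \eqref{cj}, this is
item 2 with $\gamma=0$.

\subsection{The case $u_1=-v_1$}

Write $v_1=2\eta$. Equations \eqref{e1} and \eqref{e2} become
\begin{equation}\label{coul}
tH''=(u_0t+2\eta)H,\qquad 2tw'=(2\eta t+u_2-1)w .
\end{equation}
So $w=At^me^{\eta t}$ with $2m=u_2-1$. If $A\ne0$, then $w''=u_0w$ forces
\begin{equation}\label{Anonzero}
u_0=\eta^2,\qquad m\in\{0,1\},\qquad m\eta=0 .
\end{equation}

\noindent$\bullet$ Let $n=2$. The first equation of \eqref{coul} and $H(0)=0$
determine $H$ up to a factor. If $A\ne0$, then $H$ is a multiple of
$ze^{\eta z}$ and $k$ is trivial. So $w=0$, and $k$ and $H=2zk$ are real. By
\eqref{coul}, $\alpha=u_0$ and $\eta$ are real. Equations
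\eqref{e0}--\eqref{e2} now hold for every $u_2=v_2$, and this parameter only adds
a constant to $c_1$ and $c_2$. This is item 1 with $\gamma=0$.

\medskip
\noindent$\bullet$ Let $n\ge3$. Then \eqref{e3} reads
$2tH'=(2\eta t+3u_2-1)H+3u_3w$. There are three possibilities.
\begin{enumerate}
\item $A=0$. Then $H=Bt^je^{\eta t}$, and \eqref{coul} gives
$j(j-1)=(j-1)\eta=0$. The value $j=1$ makes $k$ trivial, so $H$ is a nonzero
constant.
\item $A\ne0$ and $m=1$. By \eqref{Anonzero}, $u_0=\eta=0$, so $H$ is affine.
The equation $2tH'=8H+3u_3At$ makes $H$ a multiple of $t$, and $k$ is trivial.
\item $A\ne0$ and $m=0$. Then $u_2=1$ and $H=(B+B't)e^{\eta t}$ with
$B=-\frac32u_3A$. Nontriviality requires $B\ne0$. Then $u_3\ne0$, and
\eqref{coul} gives $\eta=0$, so that $u_0=0$.
\end{enumerate}
In both surviving cases $k$ has a pole at $z_*$, so $|z_*|>2$. Thus $b_1$ has the
four distinct zeros $\pm1,\pm1-z_*$, and $n\ge4$. In the third case the
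coefficient of $\e^4$ in \eqref{conf} gives $u_3H+u_4A=0$, so $H$ is constant
there too.

Since $g=\ol f$, a real rescaling now gives $f=1/t+i\alpha$ with $\alpha\in\RR$.
In both cases $u=v$ modulo $\e^{n+1}$. Expanding \eqref{conf} in powers of $t$,
we see that it is equivalent to
\[
u(\e)\,\e^{2j}\Bigl(i\alpha+\frac\e{2j+1}\Bigr)
=\e^{2j+2}\Bigl(i\alpha+\frac\e{2j+3}\Bigr)\pmod{\e^{n+1}},\qquad j\ge0 .
\]
The condition for $j=0$ gives, modulo $\e^5$,
\[
u=\e^2-\frac{2\e^3}{3i\alpha}-\frac{2\e^4}{3\alpha^2}\quad(\alpha\ne0),\qquad
u=\frac{\e^2}3+u_4\e^4\quad(\alpha=0).
\]
With these $u$, all the conditions hold modulo $\e^5$. The coefficient of $\e^5$
for $j=1$ would require $-\frac13=\frac15$ and $\frac19=\frac15$, respectively.
Hence $n=4$, and $b_1$ is determined by its zeros. By \eqref{cj} we obtain item 5
if $\alpha\ne0$, and item 4 with $\gamma=0$ if $\alpha=0$.

\section{Multiple modes}\label{multi}

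From now on all modes have $n=0$. By Lemma~\ref{orders}, $b_1$ and $b_2$ contain
the same modes, and there are at least two of these. A mode occurring only in
$c_1,c_2$ gives $e^{\nu z}k=Ce^{-\nu z}\ol k$, whence $\nu\in i\RR$ and $|C|=1$.
Operation (i) of Remark~\ref{equiv} makes $k$ real and $\nu=0$, and operation
(ii) then removes this mode. We assume that such modes have been removed, and
redefine $\Lambda$ accordingly.

Now \eqref{R} is equivalent to the equations \eqref{E} for $\nu\in\Lambda$. By
\eqref{modeop}, there are constants $B_\nu$ such that
\begin{equation}\label{bc}
\begin{aligned}
b_1&=\sum B_\nu C_\nu e^{2\nu y},&\qquad
c_1&=\sum B_\nu C_\nu(\nu^2-u_\nu)e^{2\nu y},\\
b_2&=\sum B_\nu e^{2\nu y},&
c_2&=\sum B_\nu(\nu^2-v_\nu)e^{2\nu y}.
\end{aligned}
\end{equation}
For imaginary $\nu$, \eqref{conj} says that
\begin{equation}\label{imag}
|C_\nu|=1,\qquad v_\nu\in\{u_\nu,\ol u_\nu\}.
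\end{equation}

Let $\Sigma$ be the set of $z\in\CC$ for which $C_\nu e^{-2\nu z}$ is independent
of $\nu\in\Lambda$. Near a point outside $\Sigma$, some two of the equations
\eqref{E} can be solved for $f'',g''$, so every solution of the full system
continues through that point. By Lemma~\ref{four}(a), $\Sigma$ is therefore
infinite. Hence the differences of the elements of $\Lambda$ generate a cyclic
group $\gamma\ZZ$, and
\[
\Sigma=z_*+\Omega,\qquad \Omega=\frac{\pi i}\gamma\ZZ,\qquad
b_1=\text{const}\cdot b_2(\cdot+z_*).
\]
The set $\Lambda$ lies on a line and is invariant under $\nu\mapsto-\ol\nu$. So
either $\gamma$ is real, or $\Lambda\subset i\RR$. In the latter case
$\Sigma\subset\RR$ by \eqref{imag}. In both cases Remark~\ref{equiv} lets us take
the extreme elements of $\Lambda$ to be $\pm N\gamma/2$, with $N$ a positive
integer. We call their two equations the \emph{outer system}.

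\begin{lemma}\label{count}
If $\Sigma$ meets $[-2,2]$, then $N\le2$. If it does so in two points, in
particular if $2\in\Omega$, then $N=1$. If $\Sigma$ does not meet $[-2,2]$, then
$N=4$ and $b_1$ is a multiple of
\begin{equation}\label{quartic}
S(y-1)\,S(y+1)\,S(y+z_*-1)\,S(y+z_*+1).
\end{equation}
\end{lemma}

\begin{proof}
The singular points of the outer system are $z_*+\frac1N\Omega$. The pair $(f,g)$
is regular at those outside $\Sigma$ and at those in $[-2,2]$. If $\Sigma$ has
$m$ points in $[-2,2]$, this gives $(m+1)N-1$ consecutive regular points. So
$(m+1)N\le4$ by Lemma~\ref{four}(a). If $2\in\Omega$, then $\gamma$ is imaginary,
$\Sigma\subset\RR$, and $m\ge2$.

If $m=0$, none of $2$, $z_*$, $z_*\pm2$ is in $\Omega$. So the zeros
$\pm1,\pm1-z_*$ of $b_1$ are distinct modulo $\Omega$. But $e^{N\gamma y}b_1$ is a
polynomial of degree at most $N\le4$ in $e^{2\gamma y}$, and the claim follows.
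\end{proof}

\subsection{Two modes: item 3}

Let $|\Lambda|=2$, so that $N=1$. The boundary conditions give $2\in\Omega$ and
show that $b_1,b_2$ are proportional, so $\Sigma=\Omega$. By
Lemma~\ref{four}(a), $\Sigma$ has at most three points in $[-2,2]$. Hence
$\Omega=2\ZZ$ and $\Lambda=\{\pm i\pi/4\}$. Multiplying $k$ by a constant, we make
both $C_\nu$ equal to $1$.

Suppose $u_\nu=v_\nu\notin\RR$. The purely imaginary function
$e^{\nu z}k-e^{-\nu z}\ol k$ is annihilated by $\p^2-u_\nu$, so it vanishes.
Remark~\ref{equiv} then allows us to change the common value $u_\nu=v_\nu$ to a
real one. In view of \eqref{imag}, we may thus assume $u_\nu=\ol v_\nu$ for both
modes. Put $t=i\pi z/4$ and $v_{\pm i\pi/4}=-\pi^2q_\pm^2/16$. Then \eqref{bc}
gives the operators of item 3, and the system is
\begin{equation}\label{two}
(\p_t^2-q_\pm^2)[e^{\pm t}f]=(\p_t^2-\ol q_\pm^{\,2})[e^{\mp t}g].
\end{equation}
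For $g=\ol f$ it says exactly that both left sides are real for real $z$.

The pair $(k,\ol k)$ is regular at $z=-2,0,2$. By Lemma~\ref{four}(b),
\eqref{two} has no nonzero trivial solution. For finite sums $f=\sum f_se^{st}$
and $g=\sum g_se^{st}$, the system reads
\begin{align*}
((s+1)^2-q_+^2)f_s&=((s+1)^2-\ol q_+^{\,2})g_{s+2},\\
((s+1)^2-\ol q_-^{\,2})g_s&=((s+1)^2-q_-^2)f_{s+2}.
\end{align*}
These relations link neighbors in chains $\dots,f_s,g_{s+2},f_{s+4},\dots$.
Suppose a restriction on $q_\pm$ in item 3 fails. After changing the signs of
$q_\pm$ if necessary, one of the following finite segments of a chain exists:
\begin{center}
\begin{tabular}{ll}
from $f_{1+q_-}$ to $f_{q_+-1}$,&if $q_+-q_-\in\{2,6,10,\dots\}$;\\
from $f_{1-q_-}$ to $g_{\ol q_--1}$,&if $\operatorname{Re}q_-\in\{2,4,6,\dots\}$;\\
from $g_{1-\ol q_+}$ to $f_{q_+-1}$,&if $\operatorname{Re}q_+\in\{2,4,6,\dots\}$.
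\end{tabular}
\end{center}
Set all coefficients outside the segment equal to zero. The two relations
leaving the segment then hold identically. The remaining ones are one fewer
than the unknowns, so there is a nonzero trivial solution. This contradiction
proves that the restrictions are necessary.

Conversely, assume the restrictions. The poles required to be on the left are
$-1\pm q_+-4m$ and $-3\pm\ol q_--4m$, and those on the right are $1\pm q_-+4m$
and $3\pm\ol q_++4m$, with $m\ge0$. The two sets are disjoint, so the contour
exists. Denote the integral in item 3 by $k_0$. By Stirling's formula, its product
of gamma functions at $s=i\xi$ is asymptotic to $(2\pi)^4e^{-\pi|\xi|}$ as
$\xi\to\pm\infty$, and it has the same rate of decay in every vertical strip.
Hence $k_0$ is holomorphic for $|\operatorname{Re}z|<4$ and unbounded as $z\to4$.
In particular it is nontrivial.

Use $(s^2-q^2)\Gamma_q(s)=16\Gamma_q(s+4)$ and shift the variable of integration.
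We find $(\p_t^2-q_\pm^2)[e^{\pm t}k_0]=\frac{16}{2\pi i}\int\Phi_\pm(s)e^{st}ds$,
where
\begin{align*}
\Phi_+(s)&=\Gamma_{q_+}(4+s)\,\Gamma_{\ol q_-}(2+s)\,\Gamma_{q_-}(2-s)\,
\Gamma_{\ol q_+}(4-s),\\
\Phi_-(s)&=\Gamma_{q_+}(2+s)\,\Gamma_{\ol q_-}(4+s)\,\Gamma_{q_-}(4-s)\,
\Gamma_{\ol q_+}(2-s).
\end{align*}
The new contours again separate the poles of the first two factors from those
of the last two. We have $\ol{\Phi_\pm(s)}=\Phi_\pm(-\ol s)$, and the reflection
$s\mapsto-\ol s$ takes separating contours to separating contours. So both
integrals are real for imaginary $t$. Thus $(k_0,\ol k_0)$ solves \eqref{two},
and item 3 satisfies \eqref{C}. By Lemma~\ref{four}(b), $(k,\ol k)$ is a multiple
of $(k_0,\ol k_0)$, and the factor is necessarily real.

\subsection{Three modes: items 1 and 2, $\gamma\ne0$}

Let $|\Lambda|=3$. Then $N\ge2$, so $2\notin\Omega$. The conditions at $y=\pm1$
are therefore independent on the span of the three exponentials, and $b_1,b_2$
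are proportional. All three $B_\nu$ are nonzero. Indeed, if only two were, the
boundary conditions would make $\gamma$ imaginary, and reflection would add
nothing to these two modes. Hence all $C_\nu$ are equal, $0\in\Sigma$, and $N=2$.

So $\Lambda=\{0,\pm\gamma\}$, and we may take $C_\nu=1$. If $\gamma$ is imaginary,
Lemma~\ref{count} gives $|\gamma|<\pi/2$. The pair $(f,g)$ is regular at three
consecutive singular points of the outer system. By Lemma~\ref{four}(b),
\begin{equation}\label{notriv}
\text{the outer system has no nonzero trivial solution.}
\end{equation}

We write $\pm$ for the indices $\pm\gamma$, and $(E_0),(E_\pm)$ for the equations
\eqref{E}. By \eqref{Rnu},
$R_0(\p\mp\gamma)[e^{\pm\gamma z}g]=R_\pm(\p)[e^{\mp\gamma z}g]$ in $\MM$. Hence
$R_+(s)R_-(s)=R_0(s-\gamma)R_0(s+\gamma)$. With $u_0=p^2$ and $v_0=q^2$, this is
the equality of multisets
\begin{equation}\label{multiset}
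\{u_+,u_-,(q+\gamma)^2,(q-\gamma)^2\}=\{v_+,v_-,(p+\gamma)^2,(p-\gamma)^2\}.
\end{equation}
Put $w=f-g$.

\subsubsection{The case $u_0=v_0$}

Here $w''=p^2w$ and $\{u_+,u_-\}=\{v_+,v_-\}$. We claim that $w=0$. If
$u_\pm=v_\mp$, then $(g,f)$ also solves the outer system. So does $(w,-w)$, and
$w=0$ by \eqref{notriv}.

Otherwise $u_\pm=v_\pm$ and $u_+\ne u_-$. The functions
$w_\pm=e^{\pm\gamma z}f-e^{\mp\gamma z}g$ satisfy
\[
w_\pm''=u_\pm w_\pm,\qquad w_++w_-=2w\cosh\gamma z .
\]
If $p\ne0$, write $w=Ae^{pz}+Be^{-pz}$. The decomposition into eigenfunctions of
$\p^2$ is unique. So, after changing the sign of $p$ if necessary,
$w_\pm=Ae^{(p\pm\gamma)z}+Be^{-(p\pm\gamma)z}$. This gives $f=Ae^{pz}$, which is
trivial. If $p=0$, write $w=A+Bz$. Then $B=0$, because $w_++w_-$ has no term
$ze^{\gamma z}$. Next, one of $w_\pm$ vanishes, because their sum is annihilated
by $\p^2-\gamma^2$. Since $w_\pm(0)=w(0)=A$, we get $w=0$.

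Thus $k$ is real, and $(E_0)$ holds for any value of $u_0=v_0$. With
$\omega=Sk$, the equations $(E_\pm)$ say that
\[
2\gamma\omega''=(v_+e^{\gamma z}-u_+e^{-\gamma z})k
=(u_-e^{\gamma z}-v_-e^{-\gamma z})k .
\]
This holds exactly when $v_\pm=u_\mp=\alpha\pm2\eta\gamma$ for some $\alpha,\eta$,
and $\omega''=(\alpha+2\eta S'/S)\omega$. As $\omega$ is real, so are $\alpha$ and
$\eta$. By \eqref{bc} this is item 1, and the same computation proves its
converse.

\subsubsection{The case $u_0\ne v_0$}

The pairs $\{(p\pm\gamma)^2\}$ and $\{(q\pm\gamma)^2\}$ must have a common
element. Otherwise \eqref{multiset} gives $v_\pm=(q\pm\gamma)^2$ for a suitable
sign of $q$, and $(e^{qz},0)$ contradicts \eqref{notriv}. Call the common element
$a^2$. For a suitable sign of $a$ we have $u_0=(a-\gamma)^2$ and
$v_0=(a+\gamma)^2$, with $a\ne0$. Now \eqref{multiset} gives, for some $r$,
\[
\{u_+,u_-\}=\{(a-2\gamma)^2,r\},\qquad \{v_+,v_-\}=\{(a+2\gamma)^2,r\}.
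\]
Replacing $(a,\gamma)$ by $(-a,-\gamma)$ if necessary, we take
$u_+=(a-2\gamma)^2$ and $u_-=r$. If $v_+=(a+2\gamma)^2$ and $v_-=r$, then
$(e^{(a+\gamma)z},e^{(a-\gamma)z})$ contradicts \eqref{notriv}. Therefore
\begin{equation}\label{data}
\begin{aligned}
(u_-,u_0,u_+)&=\bigl(r,\ (a-\gamma)^2,\ (a-2\gamma)^2\bigr),\\
(v_-,v_0,v_+)&=\bigl((a+2\gamma)^2,\ (a+\gamma)^2,\ r\bigr).
\end{aligned}
\end{equation}

Put $\omega=e^{\gamma z}w$. Equation $(E_0)$ is equivalent to
\begin{equation}\label{fg}
4a\gamma e^{\gamma z}f=(\p-a)(\p+a-2\gamma)\omega,\qquad
4a\gamma e^{\gamma z}g=(\p+a)(\p-a-2\gamma)\omega .
\end{equation}
The combination $(E_+)+(E_-)-2\cosh(\gamma z)(E_0)$ reads
\[
4\gamma\sinh(\gamma z)\,w'
+e^{\gamma z}\bigl[v_0f-u_0g+(\gamma^2-r)w\bigr]
-e^{-\gamma z}\bigl[2\gamma^2w+2a\gamma(f+g)\bigr]=0 .
\]
By $(E_0)$ we have $v_0f-u_0g=w''$ and $2a\gamma(f+g)=w''-(a^2+\gamma^2)w$. So
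this combination becomes
\begin{equation}\label{hul}
\omega''-r\omega=e^{-2\gamma z}(\omega''-a^2\omega).
\end{equation}
Given \eqref{fg}, equation $(E_+)$ results from applying $(\p-a)(\p+a-2\gamma)$
to \eqref{hul}. Thus \eqref{fg} and \eqref{hul} are equivalent to the whole
system. With $r=a^2-4\eta\gamma^2$ they take the form
\begin{gather*}
\omega''=\Bigl(a^2-2\eta\gamma\frac{e^{\gamma z}}S\Bigr)\omega,\\
-2af=e^{-\gamma z}(\omega'-a\omega)+\eta\frac\omega S,\qquad
-2ag=e^{-\gamma z}(\omega'+a\omega)+\eta\frac\omega S .
\end{gather*}
Nontriviality requires $\eta\ne0$. Then $\omega(0)=0$, which determines $\omega$
up to a factor.

By \eqref{imag}, $v_0=\ol u_0$, so $a\gamma$ is imaginary. Suppose $\gamma$ is
imaginary. Then $a$ is real, and \eqref{imag} for the mode $\gamma$ gives
$r=(\pm a+2\gamma)^2$. In this case $\omega$ is a multiple of
$e^{\pm az}(1-e^{2\gamma z})$, and $k$ is trivial. Hence $\gamma$ is real and
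$a=i\mu$ with $\mu\in\RR\setminus\{0\}$. Since $\omega$ is purely imaginary,
$\eta$ is real, and $k$ is a real multiple of the kernel in item 2. The operators
follow from \eqref{bc} and \eqref{data}. Conversely, for real $\gamma,\mu,\eta$
and imaginary $\omega$ the last two formulas give $g=\ol f$, so item 2 satisfies
\eqref{C}.

\subsection{Four or more modes: item 4, $\gamma\ne0$}

Let $|\Lambda|\ge4$. By Lemma~\ref{count}, $\Sigma$ misses $[-2,2]$, $N=4$, and
$b_1$ is a multiple of \eqref{quartic}. We have $C_\nu=Ce^{2\nu z_*}$ for some
$C$. Put $t=\gamma(z-z_*)$, rename $Cg$ as $g$, and divide $u_\nu,v_\nu$ by
$\gamma^2$. The system for $X=(f,g)$ becomes
\begin{equation}\label{five}
w_j''-u_jw_j=(v_j-u_j)e^{jt}f,\qquad w_j=e^{jt}f-e^{-jt}g .
\end{equation}
Here $j$ takes at least four of the values $0,\pm1,\pm2$, including $\pm2$.

Every solution of \eqref{five} in $\Pi$ is regular at $\pi i/4$, $\pi i/2$ and
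$3\pi i/4$. By Lemma~\ref{four}(b), it is a multiple of $X$. Hence
$T^4X=X(\cdot+\pi i)=cX$ for some $c$, and continuation around $t=0$ multiplies
$X$ by a constant.

Near $0$ the outer system has the form \eqref{fuchs}. This is a Fuchsian system
for $(Y,f)$. Its residue matrix has eigenvalues $0,0,0,-1$, and $(0,1)$ is the
eigenvector for $-1$. By the local theory of such systems \cite[Ch.~4]{CL}, the
only eigenvalue of the monodromy is $1$, and single-valued solutions are
meromorphic. So $X$ is meromorphic at $0$, and therefore in $\CC$. It has a pole
at $0$, since otherwise it would be entire and trivial. The leading Laurent
coefficient of $(Y,f)$ is an eigenvector of the residue matrix, with the leading
exponent as eigenvalue. Thus $f$ has a simple pole and $Y_1=g-B_0f$ is
holomorphic. Every $w_j$ is then holomorphic at $0$, and \eqref{five} gives
$u_j=v_j$.

The map $X\mapsto(w_{-2},w_2)$ now identifies $V$ with
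$\ker(\p^2-u_{-2})\oplus\ker(\p^2-u_2)$. On each summand $T$ acts as plus or minus
a translation, with determinant $1$. So $\det T=1$. In the basis
$X,TX,T^2X,T^3X$ we find $\det T=-c$. Hence $c=-1$. Solutions grow at most
exponentially, so after rescaling $X$ we have
\[
f=\frac1{\sinh t}+\sum_{s\ \mathrm{odd}}\phi_se^{st},
\]
with a finite sum. The pair $(g(-t),f(-t))$ also solves \eqref{five}, and
comparing poles gives $g(t)=-f(-t)$. Thus $w_j$ is even, and
\[
\frac{w_j}2=\frac{\sinh jt}{\sinh t}+\sum_s\phi_s\cosh(s+j)t
=A_j\cosh(\sqrt{u_j}\,t),\qquad A_j=j+\sum_s\phi_s .
\]

Suppose some $\phi_s$ is nonzero, and let $M$ be the largest $|s|$ for which this
happens. By the symmetry $(s,j,\phi_s)\mapsto(-s,-j,-\phi_{-s})$ we may assume
$\phi_M\ne0$. For $j>0$ the term $\phi_M\cosh(M+j)t$ has strictly the highest
frequency, so $A_j=\phi_M$. If $\phi_{-M}=0$, the same holds for $j=0$. If
$\phi_{-M}\ne0$, then likewise $A_j=\phi_{-M}$ for $j<0$. The numbers $A_j$ are
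distinct, so in either case $j$ takes at most three values. This is a
contradiction.

Therefore $f=g=1/\sinh t$. In the original notation $k=C\ol k$, so $\chi=k(0)/k$
is real. It is a multiple of $\sinh\gamma(z-z_*)$, hence $\chi=S'+\eta S$ with
$\eta\in\RR$ and $\eta^2\ne\gamma^2$. Conversely, every such $\chi$ is a multiple
of some $\sinh\gamma(z-z_*)$. We have $w_0=0$, $w_{\pm1}=\pm2$ and
$w_{\pm2}=\pm4\cosh t$. So \eqref{five} holds exactly when $u_j=v_j=(j^2-1)/3$
for $j\ne0$, with $u_0=v_0$ arbitrary. By \eqref{bc} and \eqref{quartic} this is
item 4. The proof of Theorem~\ref{main} is complete. \qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{sa}]
The kernel $k$ from the list satisfies $k(-z)=\theta\,\ol{k(z)}$ for some
$|\theta|=1$. This excludes item 5. In items 1 and 4 we have $k(0)=1$ and
$k'(0)=\eta$, so $\eta=0$. Item 4 with $\eta=0$ is equivalent to item 1 with
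$(\gamma,\alpha,\eta)$ replaced by $(2\gamma,\gamma^2,0)$. In item 2 with
$\gamma\ne0$ and in item 3, replace $z$ by $-z$ in \eqref{Rnu}. This gives
$R_\nu^2=\theta^2$, so $u_\nu=v_\nu$. That is impossible in \eqref{data}, and in
item 3 it means $q_\pm^2\in\RR$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{svd}]
Since $k$ is analytic on $[-2,2]$ and $b_j(\pm1)=0$, relation \eqref{R} gives
both $\ol KL_1=L_2K$ and $L_1K^*=K^TL_2$ on $C^\infty[-1,1]$. Hence
$L_1K^*K=\ol{K^*K}L_1$ there. When $k$ is real, this is the asserted commutation.

An eigenspace of $K^*K$ with nonzero eigenvalue is finite-dimensional, consists
of smooth functions, and is preserved by $\varphi\mapsto\ol{L_1\varphi}$. The
bilinear form $\int\psi L_1\varphi$ is symmetric, so this antilinear map has a
symmetric matrix in any orthonormal basis. By Takagi's theorem
\cite[\S4.4]{HJ}, a complex symmetric matrix equals $UDU^T$ with $U$ unitary and
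$D$ diagonal and nonnegative. The columns of $U$ give the required basis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} F. Beukers and G. Heckman, Monodromy for the hypergeometric function
${}_nF_{n-1}$, \emph{Invent. Math.} 95 (1989), 325--354.

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary
Differential Equations}, McGraw-Hill, 1955.

\bibitem{EF} L. J. El-Jaick and B. D. B. Figueiredo, Transformations of Heun's
equation and its integral relations, arXiv:1002.4559.

\bibitem{GH1} Y. Grabovsky and N. Hovsepyan, On the commutation properties of
finite convolution and differential operators I: commutation, arXiv:2107.03016.

\bibitem{GH2} Y. Grabovsky and N. Hovsepyan, On the commutation properties of
finite convolution and differential operators II: sesquicommutation,
arXiv:1906.02682.

\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, Cambridge
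University Press, 1985.

\bibitem{Kat} A. Katsevich, Singular value decomposition for the truncated Hilbert
transform, \emph{Inverse Problems} 26 (2010), 115011; Part II, \emph{ibid.} 27
(2011), 075006.

\bibitem{Mor} J. A. Morrison, On the commutation of finite integral operators,
with difference kernels, and linear self-adjoint differential operators,
\emph{Notices Amer. Math. Soc.} 9 (1962), 119.

\bibitem{SP} D. Slepian and H. O. Pollak, Prolate spheroidal wave functions,
Fourier analysis and uncertainty I, \emph{Bell System Tech. J.} 40 (1961), 43--63.

\bibitem{Wid} H. Widom, Asymptotic behavior of the eigenvalues of certain integral
equations II, \emph{Arch. Rational Mech. Anal.} 17 (1964), 215--229.

\end{thebibliography}

\end{document}
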